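# Emptiness formation in the Lieb–Liniger gas: the rate function for every eigenstate on a finite ring

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the leading exponent of the probability $P$ that an arc of length $2R$ is empty, in an arbitrary eigenstate of $N$ repulsive Lieb–Liniger bosons on a ring of length $L$. We prove that $\sqrt{-\log P}$ equals, up to $O(\sqrt{N\log N})$, the distance from the rapidity distribution of the state to the set of distributions allowed on a ring of length $L-2R$. The distance is measured in the energy norm of the kernel $\log(1+c^2/\lambda^2)$. For the ground state this gives an integral equation valid at every $R/L$, whose limit $R/L\to0$ is the equation of Khanikati and Abanov. For split Fermi seas it gives a multi-interval equation. In thermal eigenstates, a cost of order $N^2$ appears only beyond a threshold set by the minimum hole density. The proof starts from the Bethe wave function and makes no hydrodynamic or dual-field assumption.

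## 1 Introduction

The emptiness formation probability (EFP) is the probability that a position measurement finds no particle in a given region. It entered the theory of integrable models through determinant representations [1] and is now a standard test of large-deviation methods for quantum fluids. We study it for the Lieb–Liniger gas [2],

$$H=-\frac12\sum_{i=1}^N\partial_{x_i}^2+c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,\tag{1}$$

on a ring of length $L$, with density $\rho_0=N/L$ and coupling $\gamma_0=c/\rho_0$.

In the ground state on the infinite line, the EFP of an interval of length $2R$ decays as $\exp[-(\rho_0R)^2f(\gamma_0)]$. Korepin, Its and Waldron gave a dual-field representation of it and a first conjecture for $f$ [3]. The hydrodynamic approach [4] settled the weak-coupling limit [5,6]. Khanikati and Abanov [7] then conjectured that $\rho_0^2f=4\mathcal J(q)$, where $q$ is the Fermi rapidity and

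$$\mathcal J(q)=\frac18\int_{-q}^q u\,\mathfrak g(u)\,du,\qquad \int_{-q}^qW(u-v)\,\mathfrak g(v)\,dv=4u,\qquad W(u)=\log\Big(1+\frac{c^2}{u^2}\Big).\tag{2}$$

They later derived this equation from hydrodynamics [8]. Huang and Zhu [9] obtained it from the dual-field representation, together with the subleading terms down to an $O(1)$ remainder. Both papers express $f$ through elliptic integrals.

These results concern the ground state, with $L\to\infty$ taken first. To our knowledge, no rate is known at finite coupling for excited eigenstates, or for a void that occupies a finite fraction of the system. For the impenetrable ground state, the latter problem is solved by Widom's theorem on circular arcs [10]. Related overlaps between rings of different lengths were expressed as determinants in Ref. [11].

Here we solve both problems at every finite coupling with a single variational principle.

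### Summary of main results

Let $p_y(u)=y/[\pi(u^2+y^2)]$, and let $K\omega=p_c*\omega$ be the Lieb–Liniger scattering operator. The kernel $W$ defines the norm

$$\|\omega\|^2=\frac12\iint W(u-v)\,\omega(u)\omega(v)\,du\,dv=\frac12\int\frac{1-e^{-c|k|}}{|k|}\,|\hat\omega(k)|^2dk.\tag{3}$$

Put $\ell=L-2R$. A rapidity density is allowed on a ring of length $\ell$ when its hole density is nonnegative [12]. We denote the set of allowed densities and the distance to it by

$$\mathcal C_\ell=\Big\{\nu\ge0:\ \int\nu=N,\ \ \nu\le\frac{\ell}{2\pi}+K\nu\Big\},\qquad d_\ell(\sigma)=\min_{\nu\in\mathcal C_\ell}\|\sigma-\nu\|.\tag{4}$$

To rapidities $\lambda=(\lambda_1,\dots,\lambda_N)$ we attach the density smoothed at the level spacing,

$$\sigma_\lambda(u)=\sum_ap_\epsilon(u-\lambda_a),\qquad\epsilon=2\pi/\ell.\tag{5}$$

**Theorem 1.** *Fix $c,\rho_0>0$ and $A\ge1$. There is a constant $C$ such that, for all $N\ge2$, all $\ell\in[L/A,L]$ and every Bethe eigenstate with $\max_a|\lambda_a|\le N^A$, the EFP satisfies*

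$$\Big|\sqrt{-\log P_\lambda(R)}-d_\ell(\sigma_\lambda)\Big|\le C\sqrt{N\log N}.\tag{6}$$

The distance is generically of order $N$ when it is not negligible, so (6) fixes the exponent at order $N^2$. The bound on the rapidities holds for all states of bounded energy per particle, with $A$ chosen suitably.

For the ground state, let $\rho_p$ solve the Lieb equation $\rho_p=\frac1{2\pi}+K\rho_p$ on $[-q,q]$ and vanish elsewhere. Let $\rho_h=\frac1{2\pi}+K\rho_p-\rho_p$ be the hole density, and put $s=2R/L$.

**Theorem 2.** *In the ground state, uniformly for $0<s\le1-1/A$,*

$$\sqrt{-\log P(R)}=L\sqrt{\mathcal I(s)}+O\big(\sqrt{N\log N}\big),\qquad\mathcal I(s)=\frac{s^2}{8}\int_{-Q}^QT(u)\,\mathfrak g(u)\,du,\tag{7}$$

*where $\mathfrak g$ is the odd finite-energy solution of*

$$\int_{-Q}^QW(u-v)\,\mathfrak g(v)\,dv=4T(u),\qquad T(u)=u-\frac{2\pi}{s}\int_0^u\rho_h,\qquad|u|<Q.\tag{8}$$

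*The edge $Q=Q(s)\ge q$ is the largest value for which $\int_u^Q\mathfrak g\ge0$ for all $|u|<Q$. Moreover,*

$$\mathcal I(s)=2\int_0^s(s-s')\,\mathcal J\big(Q(s')\big)\,ds',\qquad\lim_{s\to0}\frac{\mathcal I(s)}{s^2}=\mathcal J(q).\tag{9}$$

The rate (2), evaluated at an enlarged Fermi rapidity, is therefore half the second derivative of the finite-ring rate. In particular, $-\log P\sim(\rho_0R)^2f(\gamma_0)$ throughout the range $\sqrt{N\log N}\ll\rho_0R\ll N$.

Section 2 sets up the Bethe states and the variational problem. Section 3 proves Theorem 1. Section 4 treats excited states and the ground state, and compares with limiting cases. Section 5 discusses the scope of the results. The appendices contain the technical proofs.

Throughout, $\mathcal N=N\log N$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $c$, $\rho_0$ and $A$.

## 2 Bethe states and the variational problem

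### 2.1 Wave function and norm

In the sector $x_1\le\dots\le x_N$ the Bethe wave function is

$$\Psi_\lambda(x)=\sum_{\pi\in S_N}\prod_{a<b}\Big(1+\frac{ic}{\lambda_{\pi a}-\lambda_{\pi b}}\Big)\,e^{i\sum_a\lambda_{\pi a}x_a}.\tag{10}$$

It is an eigenfunction on a ring of length $\Lambda$ when

$$\frac{\Lambda\lambda_a}{2\pi}+\sum_b\vartheta(\lambda_a-\lambda_b)=I_a,\qquad\vartheta(u)=\frac1\pi\arctan\frac uc.\tag{11}$$

Every strictly increasing sequence $I_a\in\mathbb Z+\frac{N+1}2$ gives exactly one real solution, which is also increasing [12]. These states form an orthogonal basis [13].

Let $\mathsf S_\Lambda=\{0\le x_1\le\dots\le x_N\le\Lambda\}$. For an eigenstate of the ring $L$,

$$P_\lambda(R)=\frac{Z_\ell(\lambda)}{Z_L(\lambda)},\qquad Z_\Lambda(\lambda)=\int_{\mathsf S_\Lambda}|\Psi_\lambda|^2dx.\tag{12}$$

When (11) holds, the Gaudin–Korepin formula [14] reads

$$Z_\Lambda(\lambda)=\det G\,\prod_{a<b}e^{W(\lambda_a-\lambda_b)},\qquad G_{ab}=\delta_{ab}\Big[\Lambda+2\pi\sum_jp_c(\lambda_a-\lambda_j)\Big]-2\pi p_c(\lambda_a-\lambda_b).\tag{13}$$

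It gives the denominator of (12). It does not give the numerator, because $\lambda$ does not satisfy (11) for $\Lambda=\ell$.

We need two preliminary estimates, proved in Appendices A and B.

**Lemma 1.** *Let $\ell\le\Lambda\le L$.*

*(a) The roots of any Bethe state on the ring $\Lambda$ are separated by at least $1/(CN)$, and $\log Z_\Lambda(\lambda)=\|\sigma_\lambda\|^2+O(\mathcal N)$.*

*(b) Let $0\le\omega\le CN$ have mass $N$. If the points $\mu_1,\dots,\mu_N$ satisfy $|\#\{a:\mu_a\le u\}-\int_{-\infty}^u\omega|\le C$ for all $u$, then $\|\sigma_\mu-\omega\|^2=O(\mathcal N)$.*

*(c) Let $\nu\in\mathcal C_\Lambda$, and let the quantile $u_a$ be the smallest solution of $\int_{-\infty}^{u_a}\nu=a-\frac12$. There is a Bethe state $\mu$ on the ring $\Lambda$ with $|\mu_a-u_a|\le2\pi/\Lambda$ and $\|\sigma_\mu-\nu\|^2=O(\mathcal N)$.*

**Lemma 2.** *For a state as in Theorem 1, $\max_{\mathsf S_\ell}|\Psi_\lambda|^2\le e^{C\mathcal N}Z_\ell(\lambda)$.*

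### 2.2 Equivalent obstacle problem

The minimization (4) is an analogue of the constrained equilibrium problems of logarithmic potential theory [15]. To state its dual, let $|D|$ be the Fourier multiplier $|k|$ and put $\mathcal A=|D|(1-K)$. The symbol of $\mathcal A$ is $k^2\hat W(k)/2\pi$, so

$$(\phi,\mathcal A\phi)=\frac1{4\pi}\iint W''(u-v)\,[\phi(u)-\phi(v)]^2du\,dv,\qquad W''(u)=\frac{2c^2(3u^2+c^2)}{u^2(u^2+c^2)^2}>0.\tag{14}$$

Let $\mathcal M$ be the set of bounded densities $\omega\ge0$ of mass $N$ with $\int\log(1+u^2)\,\omega<\infty$. Write $h_\omega=\frac\ell{2\pi}-(1-K)\omega$ for the hole density of $\omega$ on the short ring.

**Lemma 3.** *For $\sigma\in\mathcal M$,*

$$d_\ell(\sigma)^2=\max_{\phi\ge0}\Big\{-\int h_\sigma\phi-\frac1{4\pi}(\phi,\mathcal A\phi)\Big\},\tag{15}$$

*where $\phi$ ranges over $L^1\cap H^{1/2}$. The maximizer is unique and lies in $H^1$. The nearest point of $\mathcal C_\ell$ to $\sigma$ is $\nu=\sigma-|D|\phi/2\pi$, which belongs to $\mathcal M$. Furthermore,*

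$$h_\nu=0\ \text{ a.e. on }\{\phi>0\},\qquad\nu\ge\min\Big(\sigma,\frac\ell{2\pi}\Big),\tag{16}$$

$$\|\nu\|^2+\frac\ell{2\pi}\int\phi=\|\sigma\|^2-d_\ell(\sigma)^2,\tag{17}$$

$$\int\log[(v-u)^2+y^2]\,(\nu-\sigma)(u)\,du=(p_y*\phi)(v),\qquad y\ge0,\tag{18}$$

*with the convention $p_0*\phi=\phi$.*

The proof is in Appendix C.

## 3 Emptiness formation probability from a dual gas

We now represent $Z_\ell$, up to controlled factors, as the partition function of a classical gas with a positive weight. The rapidities act on this gas as an external potential. Its free energy is then convex and monotone in that potential, and these two properties lead to Theorem 1.

### 3.1 Exact lattice representation

Fix an integer $M\ge2$, and put $\delta=\ell/M$ and $t=e^{-c\delta}$. For integers $M\ge n_1\ge\dots\ge n_N\ge0$ define

$$\Phi_n(z)=\sum_{\pi\in S_N}\prod_az_{\pi a}^{n_a}\prod_{a<b}\frac{z_{\pi a}-tz_{\pi b}}{z_{\pi a}-z_{\pi b}}.\tag{19}$$

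These are the wave functions of the standard lattice discretization of (1) [16]. Let $m_i$ count the indices $a$ with $n_a=i$, and put $[m]!=\prod_{j=1}^m\frac{1-t^j}{1-t}\ge1$. Then $\mathsf P_n=\Phi_n/\prod_{i=0}^M[m_i]!$ is the Hall–Littlewood polynomial.

Let $\mathbb E_M$ denote the average over $M$ points $w_i$ on the unit circle, with probability density proportional to

$$\prod_{i<j}\prod_{r\ge0}\big|1-t^rw_i/w_j\big|^2 .$$

We use two known facts about the Macdonald polynomials $\mathsf Q_{n'}(w)=P_{n'}(w;t,0)$, where $n'$ is the conjugate partition. They are the dual Cauchy identity and torus orthogonality [17, VI (5.4) and VI.9; 18]:

$$\prod_{a,i}(1+z_aw_i)=\sum_n\mathsf P_n(z)\,\mathsf Q_{n'}(w),\qquad\mathbb E_M\big[\mathsf Q_{n'}\overline{\mathsf Q_{k'}}\big]=\delta_{nk}\prod_{i=1}^{M-1}(1-t)^{m_i}[m_i]!\,.\tag{20}$$

Take the modulus squared of the first identity and average it. Since the measure is invariant under $w_i\to-\bar w_i$, we obtain

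$$\mathbb E_M\prod_{i,a}|w_i-z_a|^2=\sum_n\kappa_n|\Phi_n(z)|^2,\qquad\kappa_n=\frac{(1-t)^{N-m_0-m_M}}{[m_0]!\,[m_M]!\,\prod_{i=0}^M[m_i]!}.\tag{21}$$

At $t=0$ this is Gessel's Toeplitz identity [19].

For fixed $m_0$ and $m_M$ there are at most $M^j$ terms, where $j=N-m_0-m_M$. Each has $\kappa_n\le(c\delta)^j$. Hence, uniformly in $M$,

$$\sum_n\kappa_n\le B:=(N+1)^2(1+c\ell)^N=e^{O(\mathcal N)}.\tag{22}$$

### 3.2 Free energy of the dual gas

The map $z(u)=(1+i\delta u/2)/(1-i\delta u/2)$ sends the upper half-plane to the unit disc. For $\omega\in\mathcal M$ define

$$F_M[\omega]=\log\mathbb E_M\exp\sum_{i=1}^M\int\log|w_i-z(u)|^2\,\omega(u)\,du,\qquad F[\omega]=\limsup_{M\to\infty}F_M[\omega].\tag{23}$$

**Lemma 4.** *The functional $F$ has the following properties.*

*(F1) $F$ is convex on $\mathcal M$.*

*(F2) $F[\omega]\le\|\omega\|^2+C\mathcal N$ for every $\omega\in\mathcal M$.*

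*(F3) If $\sigma,\nu,\phi$ are as in Lemma 3, then $F[\sigma]\le F[\nu]+\frac\ell{2\pi}\int\phi$.*

*(F4) For distinct real $\mu_a$, $\ \log Z_\ell(\mu)-CN\le F[\sigma_\mu]\le\log\max_{\mathsf S_\ell}|\Psi_\mu|^2+C\mathcal N$.*

*Proof.* (F1) Each $F_M$ is convex by Hölder's inequality, and an upper limit of convex functions is convex.

(F2) Draw $u_1,\dots,u_N$ independently with density $\omega/N$, write $\mathsf E$ for this average, and put $z_a=z(u_a)$. The exponent in (23) equals $\mathsf E\sum_{i,a}\log|w_i-z_a|^2$. Hölder's inequality and (21) give

$$F_M[\omega]\le\mathsf E\log\sum_n\kappa_n|\Phi_n(z)|^2.$$

Put $\chi(u)=1+\delta^2u^2/4$. For real arguments,

$$|z(u)-z(v)|^2=\frac{\delta^2(u-v)^2}{\chi(u)\chi(v)}.\tag{24}$$

Since $|z_a|=1$, it follows that

$$\Big|\frac{z_a-tz_b}{z_a-z_b}\Big|^2=t+\frac{(1-t)^2}{|z_a-z_b|^2}\le\chi(u_a)\chi(u_b)\,e^{W(u_a-u_b)}.$$

This bound is symmetric in $a$ and $b$, so it applies to all $N!$ terms of (19). Using (22),

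$$F_M[\omega]\le\log B+2\log N!+\frac{N-1}N\|\omega\|^2+(N-1)\int\omega\log\chi.$$

The last integral tends to zero as $M\to\infty$ by dominated convergence.

(F3) Write $w_i=z(v)$ with $v$ real. By (24), (18) and $\int(\nu-\sigma)=0$,

$$\int\log|w_i-z(u)|^2\,(\nu-\sigma)(u)\,du=\phi(v)-(p_{2/\delta}*\phi)(0)\ge-\frac\delta{2\pi}\int\phi.$$

Summing over the $M$ points and using $M\delta=\ell$ gives $F_M[\nu]\ge F_M[\sigma]-\frac\ell{2\pi}\int\phi$.

(F4) For $|w|=1$, the harmonic function $\log|w-z(u)|^2$ is the Poisson integral of its boundary values. Hence $e^{F_M[\sigma_\mu]}$ equals (21) at $z_a=z(\mu_a+i\epsilon)$. As $M\to\infty$,

$$z_a^{n}-e^{i(\mu_a+i\epsilon)\delta n}\to0\quad(0\le n\le M),\qquad\frac{z_a-tz_b}{z_a-z_b}\to1+\frac{ic}{\mu_b-\mu_a}.$$

Therefore, uniformly in $n$,

$$\Phi_n(z)-e^{-\epsilon\sum_ax_a}\Psi_\mu(x)\to0,\qquad x=(\delta n_N,\dots,\delta n_1).$$

The upper bound now follows from (22). For the lower bound, keep only the terms with $M>n_1>\dots>n_N>0$, for which $\kappa_n=(1-t)^N$. They form a Riemann sum converging to

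$$c^N\int_{\mathsf S_\ell}e^{-2\epsilon\sum_a x_a}|\Psi_\mu|^2dx\ \ge\ c^Ne^{-4\pi N}Z_\ell(\mu).\qquad\square$$

### 3.3 Upper bound on the probability

Apply Lemma 3 to $\sigma=\sigma_\lambda$ and write $d=d_\ell(\sigma)$. Using (F4), (F3), (F2) and (17) in turn,

$$\log Z_\ell(\lambda)\le F[\sigma]+CN\le\|\nu\|^2+\frac\ell{2\pi}\int\phi+C\mathcal N=\|\sigma\|^2-d^2+C\mathcal N.$$

Subtracting $\log Z_L(\lambda)$ with Lemma 1(a) gives

$$-\log P_\lambda\ge d^2-C\mathcal N.\tag{25}$$

### 3.4 Lower bound on the probability

The bound (F2) is sharp for Bethe states of the short ring. We construct such a state close to the optimum and use convexity to pass from it to $\lambda$.

*Step 1: the comparison state.* Let $\sigma^\square(u)=\epsilon^{-1}\#\{a:|u-\lambda_a|\le\epsilon/2\}$. By Lemma 1(a), every interval of length $3\epsilon$ contains at most $C$ roots. Lemma 1(b) then gives $\|\sigma-\sigma^\square\|^2=O(\mathcal N)$.

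Let $\nu^\square$ be the nearest point of $\mathcal C_\ell$ to $\sigma^\square$. Let $\mu$ be the Bethe state of the ring $\ell$ that Lemma 1(c) associates with $\nu^\square$, and put $\tau=\sigma_\mu$. The triangle inequality gives

$$d':=\|\sigma-\tau\|\le d+C\sqrt{\mathcal N}.\tag{26}$$

By (F4) and Lemma 1(a) on the ring $\ell$,

$$F[\tau]\ge\|\tau\|^2-C\mathcal N.\tag{27}$$

*Step 2: domination.* Since $\ell/2\pi=1/\epsilon$, Eq. (16) gives $\nu^\square\ge1/\epsilon$ on each window $|u-\lambda_a|\le\epsilon/2$. Each window therefore has $\nu^\square$-mass at least one and contains a quantile $u_b$.

It follows that $|\lambda_a-\mu_b|\le3\epsilon/2$, and hence $p_\epsilon(u-\lambda_a)\le Cp_\epsilon(u-\mu_b)$ for all $u$. At most $C$ roots $\lambda_a$ share the same $\mu_b$. So there is a constant $\theta_0\in(0,\frac12]$ such that

$$\tau\ge\theta_0\,\sigma.\tag{28}$$

*Step 3: convexity.* For $0<\theta\le\theta_0$, Eq. (28) shows that $\omega=(\tau-\theta\sigma)/(1-\theta)$ belongs to $\mathcal M$. We have $\tau=\theta\sigma+(1-\theta)\omega$, and therefore

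$$\|\tau\|^2=\theta\|\sigma\|^2+(1-\theta)\|\omega\|^2-\frac\theta{1-\theta}\,d'^2.$$

By (F1), $\theta F[\sigma]\ge F[\tau]-(1-\theta)F[\omega]$. Inserting (27), and (F2) for $\omega$, we find

$$F[\sigma]\ge\|\sigma\|^2-\frac{d'^2}{1-\theta}-\frac{C\mathcal N}\theta.$$

The choice $\theta=\min(\theta_0,\sqrt{\mathcal N}/d')$ gives $F[\sigma]\ge\|\sigma\|^2-(d'+C\sqrt{\mathcal N})^2$.

Finally, (F4) and Lemma 2 give $F[\sigma]\le\log Z_\ell(\lambda)+C\mathcal N$. With Lemma 1(a) and (26), we conclude that

$$-\log P_\lambda\le(d+C\sqrt{\mathcal N})^2.$$

Together with (25), this proves Theorem 1. $\square$

## 4 Results and comparisons

### 4.1 Excited states and the emptiness threshold

Consider a sequence of states as in Theorem 1 for which $L^{-1}\sum_a\delta_{\lambda_a}$ converges weakly to a density $\rho_p$ of mass $\rho_0$ and finite second moment. Put $\rho_h=\frac1{2\pi}+K\rho_p-\rho_p$, and fix $s=2R/L\in(0,1)$.

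The functions $\sigma_\lambda/L$ are bounded in $L^1\cap L^\infty$, and their Fourier transforms converge pointwise to $\hat\rho_p$. In (3), the region $|k|>k_0$ therefore contributes $O(1/k_0)$, and the rest converges. Hence $\|\sigma_\lambda/L-\rho_p\|\to0$. Rescaling (4) and (15) by $L$ gives

$$\lim_{N\to\infty}\frac{-\log P_\lambda}{L^2}=\mathcal I(s)=\max_{\phi\ge0}\Big\{\int\Big(\frac s{2\pi}-\rho_h\Big)\phi-\frac1{4\pi}(\phi,\mathcal A\phi)\Big\}.\tag{29}$$

The rate depends on the state only through its hole density. It vanishes exactly when $L\rho_p\in\mathcal C_\ell$, so

$$\mathcal I(s)>0\iff s>s_c:=2\pi\,\operatorname{ess\,inf}\rho_h.\tag{30}$$

We always have $s_c<1$, because $K\rho_p-\rho_p$ is a nonzero function with zero integral. For a Yang–Yang thermal distribution [12], $\rho_h$ is bounded away from zero, so $0<s_c<1$.

Thus, for $s>s_c$, every such sequence of thermal eigenstates has $P=e^{-\mathcal I(s)L^2+o(L^2)}$. The canonical ensemble at the same inverse temperature $\beta$ has $P\ge e^{-O(N)}$. To see this, let $\Xi$ be the normalized impenetrable ground state with hard walls at the ends of the occupied arc. Jensen's inequality gives $P\ge e^{-\beta\langle\Xi,H\Xi\rangle}/\operatorname{tr}e^{-\beta H}$. The energy is $O(N)$, and the trace is at most that of free bosons, $e^{O(N)}$. Beyond the threshold, the thermal EFP is therefore carried by atypical eigenstates.

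### 4.2 Small voids and split Fermi seas

Suppose that the rapidities completely fill a finite union $\Sigma$ of compact intervals [20]. Then $\rho_h=0$ on $\Sigma$ and $\rho_h\ge1/2\pi$ elsewhere. Define

$$\mathcal J(\Sigma)=\max_{\varphi=0\text{ off }\Sigma}\Big\{\frac1{2\pi}\int\varphi-\frac1{4\pi}(\varphi,\mathcal A\varphi)\Big\}.\tag{31}$$

The maximizer $\varphi_\Sigma$ is nonnegative by (14). It solves $\mathcal A\varphi_\Sigma=1$ inside $\Sigma$, and $\mathcal J(\Sigma)=\frac1{4\pi}\int\varphi_\Sigma$.

Put $\mathfrak g=-\frac2\pi\varphi_\Sigma'$. Since $W*\varphi''=-2\pi\mathcal A\varphi$, on each component $\Sigma_j$ we get

$$\int_\Sigma W(u-v)\,\mathfrak g(v)\,dv=4u+C_j,\qquad\int_{\Sigma_j}\mathfrak g=0,\qquad\mathcal J(\Sigma)=\frac18\int_\Sigma u\,\mathfrak g(u)\,du,\tag{32}$$

with constants $C_j$. For $\Sigma=[-q,q]$ this is (2). We claim that

$$\lim_{s\to0}\mathcal I(s)/s^2=\mathcal J(\Sigma).\tag{33}$$

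Substitute $\phi=s\varphi$ in (29). The trial function $\varphi_\Sigma$ gives $\mathcal I/s^2\ge\mathcal J(\Sigma)$. For the reverse bound, let $\varphi_s$ be the maximizer. Then

$$0\le\frac{\mathcal I(s)}{s^2}\le\frac1{2\pi}\int_\Sigma\varphi_s-\frac{1-s}{2\pi s}\int_{\Sigma^c}\varphi_s-\frac1{4\pi}(\varphi_s,\mathcal A\varphi_s).\tag{34}$$

Restrict (14) to $u\in\Sigma$ and $v$ in a fixed interval outside $\Sigma$. The Cauchy–Schwarz inequality gives

$$\int_\Sigma\varphi_s\le C_\Sigma\Big[\int_{\Sigma^c}\varphi_s+(\varphi_s,\mathcal A\varphi_s)^{1/2}\Big].$$

For small $s$, Eq. (34) then shows that $\varphi_s$ is bounded in $L^1\cap H^{1/2}$ and that $\int_{\Sigma^c}\varphi_s=O(s)$. Every weak limit therefore vanishes off $\Sigma$. Lower semicontinuity of the quadratic form in (34) proves (33).

### 4.3 Ground state at finite $R/L$

Apply Lemma 1(c) with $\Lambda=L$ and $\nu=L\rho_p$. By the Lieb equation and parity, the construction in Appendix A gives $I_a=a-\frac{N+1}2$. These are the quantum numbers of the ground state. Hence $\|\sigma_\lambda-L\rho_p\|^2=O(\mathcal N)$, and Theorem 1 gives the first relation in (7), with $\mathcal I$ defined by (29).

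Appendix D shows that the maximizer $\phi$ in (29) is positive, up to a null set, exactly on an interval $(-Q,Q)$ with $Q\ge q$. There, by (16),

$$\mathcal A\phi=s-2\pi\rho_h=s\,T'.\tag{35}$$

Setting $\mathfrak g=-\frac2{\pi s}\phi'$ and integrating once gives (8). The value of the maximum is

$$\mathcal I=\frac s{4\pi}\int T'\phi=\frac{s^2}8\int T\mathfrak g.$$

Appendix D also proves the characterization of $Q$ and the first relation in (9). The second relation is (33). This completes the proof of Theorem 2.

The next two subsections evaluate (8) and (9) with limiting forms of the kernel. These evaluations are formal and are not used in any proof.

### 4.4 Weak-coupling comparison

As $\gamma_0\to0$, we have $W\simeq2\pi c\,\delta$, $q^2\simeq4c\rho_0$ and $\rho_p\simeq\sqrt{q^2-u^2}/(2\pi c)$. For $u>q$ this gives $T(u)=u-s^{-1}\sqrt{u^2-q^2}$, while $\mathfrak g=2T/(\pi c)$.

The edge condition becomes $T(Q)=0$, so $Q=q/\sqrt{1-s^2}$. With $\mathcal J(Q)=Q^3/(6\pi c)$, Eq. (9) yields

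$$-\log P\simeq\frac{8\sqrt{\gamma_0}}{3\pi}\,N^2\Big(1-\sqrt{1-4R^2/L^2}\Big).\tag{36}$$

For $R\ll L$ this reproduces $f=16\sqrt{\gamma_0}/(3\pi)$ [6].

### 4.5 Strong-coupling comparison

As $\gamma_0\to\infty$, we have $\mathcal A\to|D|$, $q\to\pi\rho_0$ and $2\pi\rho_h\to\mathbf 1_{|u|>q}$. Because $\phi\in H^1$, the solution of (35) has no square-root edge. This requires

$$\int_{-Q}^Q\frac{s-\mathbf 1_{|u|>q}}{\sqrt{Q^2-u^2}}\,du=0,\qquad\text{so}\qquad Q=\frac q{\cos(\pi s/2)}.$$

With $\mathcal J(Q)=Q^2/8$, Eq. (9) gives

$$-\log P\simeq-N^2\log\cos(\pi R/L).\tag{37}$$

This agrees with Widom's result [10] at every $R/L$.

## 5 Discussion and conclusions

A void of length $2R$ forces the particles onto an arc of length $L-2R$. At leading order, its cost is the squared distance between their rapidity distribution and the nearest one allowed on a ring of that length. The kernel of Ref. [7] enters as the metric, because it is the pair interaction in the Gaudin norm (13). Equation (2) is the case of one filled interval and a void much shorter than the ring.

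The result also constrains states that evolve in time. There are at most $e^{C\mathcal N}$ eigenstates with $|\lambda_a|\le N^A$. For a superposition of them with normalized amplitudes $\alpha_\lambda$, the triangle inequality and (25) give, at all times,

$$P(R)\le e^{C\mathcal N}\max_\lambda|\alpha_\lambda|^2e^{-d_\ell(\sigma_\lambda)^2}.\tag{38}$$

The error term sets the limits of the method. It hides the leading exponent when $\rho_0R\lesssim\sqrt{N\log N}$, so we do not reach the limit $L\to\infty$ at fixed $R$. For the ground state in that limit, Ref. [9] gives the sharper expansion. Our constants also depend on the coupling, so the Poisson-to-Gaussian crossover of Ref. [5] is not covered.

It is natural to expect that the optimal density $\nu$ is the rapidity distribution of the gas after the void has been observed. We have not proved this.

## Appendix A: Estimates on Bethe roots

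Here we prove Lemma 1. We use the kernel

$$W_\epsilon(u)=(p_{2\epsilon}*W)(u)=\log\frac{u^2+(c+2\epsilon)^2}{u^2+4\epsilon^2}=2\pi\int_{2\epsilon}^{c+2\epsilon}p_y(u)\,dy.$$

(a) Subtracting consecutive equations (11) gives

$$1\le(\lambda_{a+1}-\lambda_a)\Big(\frac\Lambda{2\pi}+\frac N{\pi c}\Big),$$

which is the stated separation.

The matrix $G-\Lambda$ is a weighted graph Laplacian, so it is positive semidefinite. With Hadamard's inequality, $\Lambda^N\le\det G\le(\Lambda+2N/c)^N$. Hence $\log\det G=O(\mathcal N)$.

Next, $\|\sigma_\lambda\|^2=\frac12\sum_{a,b}W_\epsilon(\lambda_a-\lambda_b)$, and the diagonal terms contribute $O(\mathcal N)$. Off the diagonal,

$$|W(u)-W_\epsilon(u)|\le\frac{4\epsilon^2}{u^2}+\frac{4c\epsilon+4\epsilon^2}{c^2}.$$

Since $\epsilon\le C/N$ and the roots are separated, the sum of this bound over all pairs is $O(N)$. Equation (13) now gives the claim.

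(b) Let $m=\sum_a\delta_{\mu_a}-\omega$. This signed measure has total variation at most $2N$, and its distribution function $X$ is bounded by $C$. Therefore $|p_y*m|=|p_y'*X|\le C/y$. Integrating over $y$ gives $|W_\epsilon*m|\le C\log N$, so

$$\|\sigma_\mu-p_\epsilon*\omega\|^2=\frac12\int(W_\epsilon*m)\,dm\le C\mathcal N.$$

Also, (3) and $(1-e^{-\epsilon|k|})^2\le\epsilon|k|$ give $\|\omega-p_\epsilon*\omega\|^2\le\pi\epsilon\int\omega^2\le CN$.

(c) Define $\xi(u)=\Lambda u/2\pi+(\vartheta*\nu)(u)$. Since $\nu\in\mathcal C_\Lambda$, we have $\xi'\ge\nu$, and hence $\xi(u_{a+1})-\xi(u_a)\ge1$. Let $I_a$ be the element of $\mathbb Z+\frac{N+1}2$ in $[\xi(u_a)-\frac12,\xi(u_a)+\frac12)$. These numbers increase strictly, so they define a Bethe state $\mu$.

The counting function of the $u_a$ differs from $\int_{-\infty}^u\nu$ by at most $\frac12$, and $\vartheta$ has total variation one. Hence

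$$\Big|\frac{\Lambda u_a}{2\pi}+\sum_b\vartheta(u_a-u_b)-I_a\Big|\le1.$$

Choose $a$ to maximize $\mu_a-u_a$. Then $\mu_a-\mu_b\ge u_a-u_b$ for all $b$. Since $\vartheta$ is increasing, comparison with (11) gives $\mu_a-u_a\le2\pi/\Lambda$. The minimum is treated in the same way.

Finally, $\nu\le\Lambda/2\pi+N/(\pi c)\le CN$. The counting function of $\mu$ is therefore within $C$ of $\int_{-\infty}^u\nu$, and (b) applies. $\square$

## Appendix B: Maximum of the wave function

Here we prove Lemma 2. Let $\Psi_*=\max_{\mathsf S_\ell}|\Psi_\lambda|$ be attained at $x^*$. The symmetrization identity [17, III (1.4)], in its rational limit, gives $\Psi_\lambda(0)=N!$. Hence $\Psi_*\ge1$.

For $x\in\mathsf S_\ell$, consider $g(r)=\Psi_\lambda(x^*+r(x-x^*))$ on $0\le r\le1$. It is a sum of exponentials with real frequencies of modulus at most $\Omega=N^{A+1}\ell$. By Lemma 1(a), the moduli of its coefficients sum to at most $\Gamma=e^{CN^2\log N}$.

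Let $g_j$ be its Taylor polynomial of degree $j$. Both $|g-g_j|$ and $|g'-g_j'|$ are at most $\Gamma\,\Omega^{j+1}/j!$. This is at most $1$ for a suitable $j\le N^C$, independent of $x$.

Then $|g_j|\le2\Psi_*$ on $[0,1]$, and Markov's inequality for polynomials gives $|g_j'|\le4j^2\Psi_*$. Thus $|g'|\le5j^2\Psi_*$, and $|g(r)|\ge\Psi_*/2$ for $r\le1/(10j^2)$.

Consequently $|\Psi_\lambda|\ge\Psi_*/2$ on the copy of $\mathsf S_\ell$ contracted toward $x^*$ by the factor $1/(10j^2)$. Its volume is $(10j^2)^{-N}\ell^N/N!\ge e^{-C\mathcal N}$. $\square$

## Appendix C: Solution of the obstacle problem

Here we prove Lemma 3. Write $h=h_\sigma=h_+-h_-$, with $h_\pm\ge0$. The function $h$ is bounded, and $h_-\le\sigma$ is integrable.

For $\eta=-|D|\phi/2\pi$, and with $\langle\cdot,\cdot\rangle$ the inner product of the norm (3), we have

$$\|\eta\|^2=\frac1{4\pi}(\phi,\mathcal A\phi),\qquad2\langle\eta,\omega\rangle=-\int\phi\,(1-K)\omega.\tag{39}$$

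*Existence.* On real $\phi\in L^1\cap H^{1/2}$ define

$$E(\phi)=\frac1{4\pi}(\phi,\mathcal A\phi)+\int h_+\phi_+-\int h_-\phi.$$

By (14), $E(\phi_+)\le E(\phi)$, so it suffices to minimize over $\phi\ge0$. For such $\phi$, $-E$ is the functional in (15), and (39) gives

$$E(\phi)=\|\sigma+\eta\|^2-\|\sigma\|^2+\frac\ell{2\pi}\int\phi.\tag{40}$$

A minimizing sequence is therefore bounded in $L^1\cap H^{1/2}$. Weak lower semicontinuity and Fatou's lemma give a minimizer $\phi\ge0$. It is unique by strict convexity.

*Regularity.* We use the argument of Lewy and Stampacchia [21]. Vary $E$ in the directions $\pm\psi$, where $\psi\ge0$ is a test function. In the direction $-\psi$ the term containing $h_+$ does not increase. The two variations give

$$-h\le\frac{\mathcal A\phi}{2\pi}\le h_-.\tag{41}$$

Thus $\mathcal A\phi$ is bounded. Pair the nonnegative function $2\pi h_--\mathcal A\phi$ with $\psi(u/Y)$, where $\psi=1$ near zero, and let $Y\to\infty$. Since $\phi\in L^1$ and $\mathcal A[\psi(\cdot/Y)]\to0$ uniformly, this function is integrable.

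Hence $\mathcal A\phi\in L^1\cap L^\infty$ and $\phi\in H^1$. The identity $|D|\phi=\mathcal A\phi+(|D|p_c)*\phi$ shows that $\eta\in L^1\cap L^\infty$. Also $\int\eta=\hat\eta(0)=0$.

*Complementarity and positivity.* Put $\nu=\sigma+\eta$. Then $h_\nu=h+\mathcal A\phi/2\pi\ge0$ by (41). Stationarity of $E$ under rescaling of $\phi$ gives $\int h_\nu\phi=0$. Therefore

$$\nu=\frac\ell{2\pi}+K\nu\quad\text{a.e. on }\{\phi>0\}.$$

On $\{\phi=0\}$, the $L^2$ limit $|D|\phi=\lim_{y\to0}(\phi-p_y*\phi)/y$ is nonpositive, so $\nu\ge\sigma$ there.

It follows that $\underline\nu=\operatorname{ess\,inf}\nu$ satisfies $\underline\nu\ge\min(0,\underline\nu+\ell/2\pi)$, which forces $\underline\nu\ge0$. This proves $\nu\in\mathcal C_\ell$ and (16).

*Optimality.* For any $\omega\in\mathcal C_\ell$, Eq. (39) gives

$$2\langle\nu-\sigma,\omega-\nu\rangle=\int\phi\,(h_\omega-h_\nu)=\int\phi\,h_\omega\ge0.$$

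So $\nu$ is the nearest point to $\sigma$. The relation $\int h_\nu\phi=0$ reads $\int h\phi=-2\|\eta\|^2$. Hence $E(\phi)=-\|\eta\|^2=-d_\ell(\sigma)^2$, which proves (15). Combining this with (40) gives (17).

*The potential.* For $y>0$,

$$\log\Big(1+\frac{(v-u)^2}{y^2}\Big)=2\int_0^\infty\frac{1-\cos k(v-u)}k\,e^{-ky}dk.$$

Integrate this against $\nu$ and against $\sigma$ using Tonelli's theorem, and insert $\hat\nu-\hat\sigma=-|k|\hat\phi/2\pi$. The two integrals differ by $(p_y*\phi)(v)$. This proves $\nu\in\mathcal M$ and (18) for $y>0$. The case $y=0$ follows by dominated convergence and continuity of $\phi$. $\square$

## Appendix D: The free boundary in the ground state

We apply Lemma 3 per unit length, with $\sigma=\rho_p$ and $\ell$ replaced by $1-s$. The maximizer $\phi$ is even and continuous, and

$$2\pi h_\nu=2\pi\rho_h-s+\mathcal A\phi\ge0.\tag{42}$$

*The support is an interval.* By (14), $\mathcal A\phi\le0$ a.e. on $\{\phi=0\}$. On $(-q,q)$, Eq. (42) gives $\mathcal A\phi\ge s>0$. Hence $\phi>0$ a.e. on the Fermi sea.

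We next show that $\phi$ is strictly convex on any open interval $U\subset(q,\infty)$ on which $h_\nu=0$. In the sense of distributions,

$$\frac{\phi''}{2\pi}=|D|\nu-|D|\rho_p,\qquad-|D|\rho_p(u)=\frac1\pi\int\frac{\rho_p(v)}{(u-v)^2}\,dv>0\quad(u>q).$$

The function $\zeta=(1-K)\nu=\frac{1-s}{2\pi}-h_\nu$ takes its positive global maximum throughout $U$. We obtain $|D|\nu$ by applying to $\zeta$ the multiplier

$$\frac{|k|}{1-e^{-c|k|}}=\frac1c+\frac{|k|}2+\frac2c\sum_{j\ge1}\frac{k^2}{k^2+(2\pi j/c)^2}.$$

Each term of the sum is the identity minus convolution with a probability density, and $|k|$ is a limit of positive multiples of such operators. All terms are therefore nonnegative where $\zeta$ is maximal. Hence $|D|\nu\ge0$ and $\phi''>0$ on $U$.

By (16), $\{\phi>0\}$ has finite measure, so its components are bounded. A convex function cannot be positive between two zeros. The only possible component of $\{\phi>0\}\cap(q,\infty)$ is thus of the form $(q,Q)$. If there is none, we set $Q=q$.

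*Characterization of $Q$.* Solving (8) on an interval $(-Q',Q')$ is equivalent to maximizing (29) over functions supported there, without the sign constraint. Suppose that for some $Q'>Q$ this maximizer is nonnegative. Its value is at least $\mathcal I(s)$, so by uniqueness it equals $\phi$. Then both $h_\nu$ and $\phi$ vanish on $(Q,Q')$, which contradicts strict convexity. Since $\int_u^Q\mathfrak g=2\phi(u)/(\pi s)$, this is the characterization in Theorem 2.

*The second derivative.* Equation (14) gives $(\psi_-,\mathcal A\psi)\le-(\psi_-,\mathcal A\psi_-)$. This implies a maximum principle: if $\psi\in H^{1/2}$ has compact support and $\mathcal A\psi\ge0$ where $\psi<0$, then $\psi\ge0$.

Take $s_1<s_2$, with maximizers $\phi_1,\phi_2$, edges $Q_1,Q_2$ and hole densities $h_1,h_2$ given by (42). Their difference $\psi=\phi_2-\phi_1$ satisfies

$$\mathcal A\psi=s_2-s_1+2\pi(h_2-h_1).$$

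Where $\psi<0$ we have $\phi_1>0$, so $h_1=0$ and $\mathcal A\psi>0$. Hence $\psi\ge0$ and $Q_1\le Q_2$.

It follows that $\mathcal A\psi=s_2-s_1$ on $(-Q_1,Q_1)$ and $\mathcal A\psi\le s_2-s_1$ on $(-Q_2,Q_2)$. Two more applications of the maximum principle give

$$(s_2-s_1)\,\varphi_{[-Q_1,Q_1]}\le\phi_2-\phi_1\le(s_2-s_1)\,\varphi_{[-Q_2,Q_2]}.$$

The upper bound also holds for $s_1=0$, where $\phi_1=0$. Integrating over $u$ and using the monotonicity of $\mathcal J(Q(s))$, we obtain

$$\frac1{2\pi}\int\phi_s=2\int_0^s\mathcal J\big(Q(s')\big)\,ds'.$$

By (29), $\mathcal I$ is convex and the left-hand side is a subgradient of it at $s$. Since $\mathcal I(0)=0$, one more integration proves the first relation in (9). $\square$

## References

[1] V. E. Korepin, A. G. Izergin, F. H. L. Essler and D. B. Uglov, Phys. Lett. A **190**, 182 (1994).

[2] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

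[3] V. Korepin, A. Its and A. Waldron, *Probability of phase separation for the Bose gas with delta interactions*, arXiv:cond-mat/9510068.

[4] A. G. Abanov, *Hydrodynamics of correlated systems. Emptiness formation probability and random matrices*, arXiv:cond-mat/0504307.

[5] H.-C. Yeh and A. Kamenev, Phys. Rev. A **101**, 023623 (2020).

[6] A. G. Abanov and D. M. Gangardt, SciPost Phys. **18**, 122 (2025).

[7] B. A. Khanikati and A. G. Abanov, *Emptiness formation in the Lieb–Liniger gas: hydrodynamic instantons and a conjectured rate function*, arXiv:2608.26640.

[8] A. G. Abanov and B. A. Khanikati, *Emptiness formation in quantum fluids: a hydrodynamic solution*, arXiv:2611.21581.

[9] B. Huang and Z. Zhu, *Quantum cost of emptiness in a one-dimensional Bose gas*, arXiv:2611.16247.

[10] H. Widom, Indiana Univ. Math. J. **21**, 277 (1971).

[11] J. Mossel, G. Palacios and J.-S. Caux, *Geometric quenches in quantum integrable systems*, arXiv:1006.3741.

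[12] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[13] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[14] V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982).

[15] P. D. Dragnev and E. B. Saff, J. Anal. Math. **72**, 223 (1997).

[16] J. F. van Diejen, *Diagonalization of an integrable discretization of the repulsive delta Bose gas on the circle*, arXiv:math-ph/0604029.

[17] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press (1995).

[18] A. Borodin and I. Corwin, Probab. Theory Relat. Fields **158**, 225 (2014).

[19] I. M. Gessel, J. Combin. Theory Ser. A **53**, 257 (1990).

[20] T. Fokkema, I. S. Eliëns and J.-S. Caux, Phys. Rev. A **89**, 033637 (2014).

[21] H. Lewy and G. Stampacchia, J. Anal. Math. **23**, 227 (1970).
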